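\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\add}{\mathit{add}}
\newcommand{\reach}{\mathit{reach}}
\newcommand{\agree}{\mathit{agree}}

\begin{document}

\title{A Short Proof of the Model Checking Lower Bound for Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lampis states that, unless E=NE, model checking MSO logic
requires a non-elementary parameter dependence even on uncolored paths, or
equivalently on unary strings. Its proof compares sizes of sets by means of
nested binary counters, and then builds formulas for exponentiation, square
roots, division and bit extraction.

We give a short, self-contained proof of the same theorem that uses no
counters. First, we define addition on $\{0,\ldots,N\}$ by an MSO formula of
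size $2^{O(\log^*N)}$. This takes a three-line recursion, which rests on the
fact that the remainders modulo $1,\ldots,m-1$ determine the remainder modulo
their least common multiple. Second, we use addition to describe the
computations of a Turing machine by one fixed sentence.
\end{abstract}

\maketitle

\section{Introduction}

An algorithmic meta-theorem provides one algorithm for all the problems that
a given logic can express. The standard example is Courcelle's theorem
\cite{Courcelle90}, by which every property definable in monadic second-order
(MSO) logic can be tested in linear time on graphs of bounded treewidth. The
price of this generality is a factor that grows like a tower of exponentials
in the size of the formula. Frick and Grohe \cite{FrickG04} showed that,
unless P=NP, no elementary function can replace this tower, already on binary
strings. Lokshtanov et al.\ \cite{LPSXZ26} recently gave nearly tight bounds
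for it in terms of the treewidth and the quantifier structure.

An elementary dependence is possible on some smaller classes, such as graphs
of bounded vertex cover \cite{Lampis12} or bounded tree-depth
\cite{GajarskyH15}. Lampis \cite{Lampis14} identified a basic limit to such
results: unless E=NE, the dependence is non-elementary on uncolored paths.
This is the central and hardest result of \cite{Lampis14}, and it is the
subject of the present paper. We do not revisit the separate bounds proved
there for threshold graphs and colored trees.

The original proof, which is the only one we know of, has two stages. The
first constructs a very short formula that compares the sizes of two sets. It
cuts the sets into blocks, writes a binary counter in the blocks, and checks
the counter recursively. Nested counters of this kind go back to Meyer
\cite{Meyer75} and Stockmeyer \cite{Stockmeyer74}, and are the usual tool in
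the area \cite{FrickG04,GroheS05}. The second stage builds a library of
arithmetic operations, with which a formula lays out the tape of a Turing
machine and copies the input onto it bit by bit. Fifteen formulas are defined
before the simulation begins.

Our proof simplifies both stages. In the first, we treat positions as numbers
and check the equation $x+y=z$ modulo all small integers at once. Being able
to add a number $q$ is enough to test congruence modulo $q$, with a single set
quantifier. Being able to add the numbers below $m$ therefore lets us work
modulo $\lcm(1,\ldots,m-1)$, which is exponentially larger than $m$. There are
no blocks, carries or overflows to verify, and three formulas suffice. In the
second stage, we hand the machine its input in unary and let the sentence
guess the width of the tape. The machine then does its own decoding, and the
library is no longer needed. The theorem we obtain, including its complexity
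assumption and the bound on the size of the formula, is that of
\cite{Lampis14}.

Several ingredients are borrowed. From \cite{Lampis14} we keep the plan of
writing a computation along the string, the aim of gaining one exponential for
each constant factor in formula size, and the idea of storing the input in
the odd part of a length. Chinese remaindering was used by Fischer and Rabin
\cite{FischerR74} to gain one exponential in their lower bound for Presburger
arithmetic, and congruences were used by Stockmeyer and Meyer
\cite{StockmeyerM73} for hardness over a unary alphabet. Lynch \cite{Lynch82}
showed that monadic logic with addition can describe machine computations, and
the passage from NE to unary languages in NP is due to Book \cite{Book74}.
What we believe to be new is the recursion of Lemma \ref{lem:step}, which
obtains every level of the tower from remainders. None of the results just
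cited is used as a black box.

\section{Preliminaries}\label{sec:defs}

In the model checking problem we receive a structure and a sentence $\phi$,
and ask whether the structure satisfies $\phi$. We identify the unary string
of length $N+1$ with the set of \emph{positions} $\{0,\ldots,N\}$, ordered by
$<$. Lower-case variables range over positions and upper-case variables under
a set quantifier range over sets of positions. The positions $0$ and $N$, and
the relation $v=u+j$ for a constant $j$, are first-order definable, so we use
them freely. Sums are sums of integers and never wrap around. When one formula
is substituted into another, bound variables are renamed as necessary. The
size $|\phi|$ is the number of symbols of $\phi$; counting bits instead would
not change any of our asymptotic bounds.

Let $\exp^{(d)}$ and $\log^{(d)}$ be the $d$-fold iterates of $s\mapsto 2^s$
and $\log_2$, and let $\log^*N$ be the least $i$ with $\exp^{(i)}(1)\ge N$.
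Every elementary function is bounded by some $\exp^{(d)}$. The classes E and
NE consist of the languages decidable in deterministic and non-deterministic
time $2^{O(n)}$, respectively.

We need one estimate from number theory:
\begin{equation}\label{eq:lcm}
\lcm(1,\ldots,m-1)\ \ge\ 2^{m-2}\qquad\text{for even }m\ge 2.
\end{equation}
Here is the classical proof (see \cite{Nair82}). Write $m=2j+2$. The integral
$\int_0^1 t^j(1-t)^j\,dt$ lies in $(0,4^{-j}]$, and it is an integer
combination of $\frac1{j+1},\ldots,\frac1{2j+1}$. Its product with
$\lcm(1,\ldots,m-1)$ is thus a positive integer, which gives \eqref{eq:lcm}.

\section{Unary Strings and Paths}

We first show that a very short formula can add any two positions. We then
show that addition is all that is needed to simulate a machine.

\subsection{Adding Large Numbers with Short Formulas}

Fix $N\ge 6$. Call an MSO formula $\add(x,y,z)$ an \emph{$m$-adder} if, for all
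positions $x,y,z$,
\[
\add(x,y,z)\quad\Longleftrightarrow\quad z=x+(y\bmod m).
\]
Our goal is an $m$-adder with $m>N$, since such a formula defines $x+y=z$.

Given an $m$-adder, we build a better one as follows. For each modulus $q<m$,
we find the remainder $r$ of $y$ modulo $q$, add $r$ to $x$, and ask that $z$
be reachable from there by steps of length $q$. We then take the least $z$
that passes all these tests. Formally:
\begin{align*}
\reach(u,v,q) &:= \forall X\,\Big(\big[u\in X\land
   \forall s\forall t\,(s\in X\land\add(s,q,t)\to t\in X)\big]\to v\in X\Big)\\
\agree(x,y,z) &:= \forall q\forall r\,\Big(\big[r<q\land\add(0,q,q)\land
   \reach(r,y,q)\big]\\
   &\hspace{9em}\to\exists s\,\big[\add(x,r,s)\land\reach(s,z,q)\big]\Big)\\
\add'(x,y,z) &:= \agree(x,y,z)\land
   \forall z'\,\big(z'<z\to\neg\agree(x,y,z')\big)
\end{align*}

\begin{lem}\label{lem:step}
If $2\le m\le N$ and $\add$ is an $m$-adder, then $\add'$ is an $M$-adder for
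$M=\lcm(1,\ldots,m-1)$.
\end{lem}

\begin{proof}
The formula $\add(0,q,q)$ holds exactly when $q<m$. For such $q$, the formula
$\reach(u,v,q)$ says that $v$ lies in every set that contains $u$ and is closed
under adding $q$, that is, $v\in\{u,u+q,u+2q,\ldots\}$.

The premise in $\agree$ therefore holds exactly when $1\le q<m$ and
$r=y\bmod q$. All these numbers are positions, because $m\le N$. For such
$q$ and $r$, the conclusion holds exactly when
$z\in\{x+r,x+r+q,x+r+2q,\ldots\}$; note that the witness $s=x+r$ is then at
most $z$, so it is a position. Since $0\le r<q$, this condition is the same as
$z\ge x$ and $z-x\equiv y\pmod q$. Taking all $q$ together,
\[
\agree(x,y,z)\quad\Longleftrightarrow\quad
z\ge x\ \text{ and }\ z-x\equiv y\pmod M.
\]
The least integer $z$ satisfying the right-hand side is $x+(y\bmod M)$. Hence
$\add'(x,y,z)$ holds if and only if $z$ is this integer.
\end{proof}

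\begin{lem}\label{lem:add}
Given $N\ge6$, one can construct in time $N^{O(1)}$ an MSO formula of size
$2^{O(\log^*N)}$ that defines $x+y=z$ on $(\{0,\ldots,N\},<)$.
\end{lem}

\begin{proof}
Start with the $6$-adder
$\bigvee_{r=0}^5\big(z=x+r\land y\equiv r\ (\mathrm{mod}\ 6)\big)$, where the
congruence is expressed by saying that $y$ lies in every set that contains $r$
and is closed under adding $6$. Put $m_0=6$ and
$m_{i+1}=\lcm(1,\ldots,m_i-1)$, and apply Lemma \ref{lem:step} until we have
an $m_i$-adder with $m_i>N$.

Each $m_i$ is even and at least $6$, so \eqref{eq:lcm} gives
$m_{i+1}/2\ge 2^{m_i-3}\ge 2^{m_i/2}$. Thus $m_i>\exp^{(i)}(1)$, and we stop
after at most $\log^*N$ rounds. The formula $\add'$ contains eight copies of
$\add$ and $O(1)$ further symbols, which gives the size bound. We only compute
least common multiples of numbers below $N$, so the time is polynomial in $N$.
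\end{proof}

\subsection{Hardness via Addition}

\begin{thm}[Lampis \cite{Lampis14}]\label{thm:main}
Suppose that, for some elementary function $f$ and some constant $c$, one can
decide in time $f(|\phi|)\,|w|^c$ whether a unary string $w$ satisfies an MSO
sentence $\phi$. Then $\mathrm{E}=\mathrm{NE}$.
\end{thm}

\begin{proof}
Let $L\subseteq\{0,1\}^*$ be in NE. We give a fixed MSO sentence $\psi$ that
uses $<$ and the relation $x+y=z$, and for each input $\sigma\in\{0,1\}^n$ a
number $N=2^{O(n)}$, such that
\begin{equation}\label{eq:red}
\sigma\in L\quad\Longleftrightarrow\quad(\{0,\ldots,N\},<,+)\models\psi.
\end{equation}
Lemma \ref{lem:add} will then remove the addition.

\medskip\noindent\textbf{The machine.}
Let $I\ge3$ be the odd number with binary expansion $1\sigma1$. Consider a
deterministic one-tape machine $V$ which, on input $a^I\tau$ with
$\tau\in\{0,1\}^*$, recovers $\sigma$ by counting the letters $a$, and runs
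the NE machine for $L$ on $\sigma$ with $\tau$ as its list of
non-deterministic choices. We assume that $V$ starts in state $q_0$ on cell
$1$, never moves to the left of that cell, and repeats its configuration once
it has halted. Since $2^{O(n)}=I^{O(1)}$, there is a constant $k\ge1$ such
that:
\begin{itemize}
\item[(a)] if $\sigma\notin L$, then $V$ accepts no input $a^I\tau$;
\item[(b)] if $\sigma\in L$, then $V$ accepts some $a^I\tau$ in fewer than
$I^k$ steps, with the input and the head confined to the cells
$1,\ldots,I^k-1$.
\end{itemize}
Let $N$ be the least number of the form $2^jI$ that is at least $I^{2k}$. Then
$9\le N<2I^{2k}=2^{O(n)}$, and $I$ is the largest odd divisor of $N$.

As usual, we describe a cell by its tape symbol, paired with the current state
if the head is on it. Let $\Delta$ consist of these descriptions and a
\emph{wall} symbol $\#$. The next description of a cell is a function
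$g\colon\Delta^3\to\Delta$ of the current descriptions of its left neighbor,
itself and its right neighbor. We extend $g$ to walls by two rules: a wall
always remains a wall, and it affects its neighbors like a cell without the
head. In particular, a head that steps onto a wall disappears.

\medskip\noindent\textbf{The sentence.}
The sentence $\psi$ asserts that there are positions $I,T$ and a word
$\gamma_0\cdots\gamma_N$ over $\Delta$, given by one set variable for each
letter, such that:
\begin{enumerate}
\item[(i)] $I$ is the largest odd divisor of $N$;
\item[(ii)] $\gamma_0\cdots\gamma_T$ is $\#\,(q_0,a)\,a^{I-1}\,\tau$, for some
$\tau\in\{0,1\}^*$, followed by zero or more blanks and then $\#$;
\item[(iii)] $\gamma_{p+T}=g(\gamma_{p-1},\gamma_p,\gamma_{p+1})$ whenever
$p\ge1$ and $p+T\le N$;
\item[(iv)] some $\gamma_p$ contains the accepting state.
\end{enumerate}
Given the set variables, (ii)--(iv) are first-order statements about $<$ and
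$+$. For (i), a position $q$ is odd if no $h$ satisfies $h+h=q$, and it
divides $N$ if $\reach(0,N,q)$ holds with true addition in place of $\add$.
So $\psi$ is an MSO sentence that depends only on $V$.

\medskip\noindent\textbf{Correctness.}
Condition (i) forces the intended value of $I$. Fix $T$ and a prefix
$\gamma_0\cdots\gamma_T$ as in (ii). As $T>I\ge3$, the recurrence (iii)
determines each later letter from earlier ones, and we may continue it past
$N$. All multiples of $T$ then carry walls. Call the $T-1$ letters between
$tT$ and $(t+1)T$ \emph{row $t$}. Row $0$ is the initial configuration of $V$
on $a^I\tau$, and by (iii) row $t+1$ arises by applying $g$ to row $t$ and its
two walls. By induction, row $t$ is the configuration of $V$ at time $t$ for
as long as the head stays in the cells $1,\ldots,T-1$. Once the head leaves
these cells, no further row contains a state.

Thus, if $\psi$ holds, then (iv) shows that $V$ accepts $a^I\tau$, and
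$\sigma\in L$ by (a). Conversely, if $\sigma\in L$, take $T=I^k$ and $\tau$ as
in (b), and define $\gamma$ by (ii) and (iii). The accepting state appears in
a row $t<T$, hence at a position below $T^2\le N$, so $\psi$ holds. This
proves \eqref{eq:red}.

\medskip\noindent\textbf{Running time.}
Replace each occurrence of addition in $\psi$ by the formula of Lemma
\ref{lem:add}. In time $N^{O(1)}$ we obtain a sentence $\phi$ of size
$2^{O(\log^*N)}$ that holds on the unary string of length $N+1$ if and only if
$\sigma\in L$. Choose $d$ with $f\le\exp^{(d)}$. For all large $N$ we have
$|\phi|\le\log^{(d)}N$, and so $f(|\phi|)\le N$. The assumed algorithm
therefore decides whether $\sigma\in L$ in total time $N^{O(1)}=2^{O(n)}$.
Hence $L\in\mathrm{E}$.
\end{proof}

\begin{cor}[\cite{Lampis14}]\label{cor:paths}
Theorem \ref{thm:main} also holds with uncolored paths in place of unary
strings.
\end{cor}

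\begin{proof}
We use the translation of \cite{Lampis14}. Quantify existentially over an
endpoint $s$ of the path, and read $u<v$ as ``$u\ne v$, and every connected
set that contains $s$ and $v$ contains $u$''. This defines the order along the
path and increases the size of a sentence by a constant factor. An algorithm
with elementary parameter dependence for paths thus yields one for unary
strings.
\end{proof}

\subsection*{Further Consequences}

Lampis also adapts his simulation to reprove a result of Courcelle, Makowsky
and Rotics about MSO$_2$, the logic that may quantify over sets of edges. His
argument applies directly to our sentence $\psi$.

\begin{cor}[\cite{CourcelleMR00,Lampis14}]
If every fixed MSO$_2$ sentence can be evaluated on cliques in polynomial
time, then $\mathrm{E}=\mathrm{NE}$.
\end{cor}

\begin{proof}
In the clique on $N+1$ vertices, quantify over the edge set of a spanning path
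and define $<$ along it, as in Corollary \ref{cor:paths}. Now $x+y=z$ holds if
and only if $x\le z$ and the intervals $A=[0,y)$ and $B=[x,z)$ have equal
size. The latter says that some edge set is a perfect matching between
$A\setminus B$ and $B\setminus A$. So $\psi$ becomes a fixed MSO$_2$ sentence,
and \eqref{eq:red} puts every language of NE in E.
\end{proof}

\section{Conclusions and Open Problems}

The lower bound for paths splits into two independent facts: addition has a
very short MSO definition on a linear order, and a fixed MSO sentence with
addition can decide any language of NE from the length of the order. Only the
first involves a tower of exponentials, and Lemma \ref{lem:step} supplies each
of its levels. It would be interesting to know whether remainders can replace
nested counters in other non-elementary lower bounds. Our recursion uses a set
quantifier in each round, so first-order logic would require a further idea.

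\end{document}
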